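\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{procedure}{Procedure}[section]

\def\cf#1{\mathbf{1}\{#1\}}
\def\tp{^{\top}}
\def\vfc{\boldsymbol{c}}
\def\vfe{\boldsymbol{e}}
\def\vphi{\boldsymbol{\phi}}
\def\vnu{\boldsymbol{\nu}}
\def\CI{\mathcal{I}}
\def\CT{\mathcal{T}}
\def\Reals{\mathbb{R}}
\def\EP{\mathbb{F}}
\def\fdr{\mathrm{FDR}}

\title{A short proof of FDR control for composite nulls\\
  with constrained $p$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  When a null hypothesis allows finitely many distributions with
  unknown prior weights, $p$-values can be obtained by maximizing over
  the weights that are compatible with the empirical distribution of
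  the data.  Chi (2008) bounded the false discovery rate (FDR) of the
  resulting sequential procedure by a martingale argument.  We give a
  short proof that involves no martingale, filtration or stopping
  time.  It needs fewer assumptions, and it removes from the bound a
  term that depends on the number of rejections.  We also give a short
  proof of Chi's asymptotic theorem for the non-sequential procedure.
\end{abstract}

\section{Introduction} \label{sec:intro}
The Benjamini--Hochberg (BH) procedure \cite{bh} takes $p$-values as
its input.  For a composite null these are commonly obtained from the
least favorable null distribution, at a possibly large cost in power.
Chi \cite{chi08} considered nulls consisting of finitely many
distributions with an unknown prior, and proposed to maximize only
over those mixtures that the empirical distribution does not rule out.
Each $p$-value is then the value of a linear program.  The proposal
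was published in \cite{chi10}; our numbering and comparisons refer to
\cite{chi08}.

Such $p$-values depend on one another, so FDR control needs a proof.
The main result of \cite{chi08}, Theorem 3.1, is a finite-sample bound
for the case where the constraints are imposed sequentially.  Its
proof follows the martingale method of Storey, Taylor and Siegmund
\cite{sts}.  Four lemmas establish the path regularity and
adaptedness of the value of the linear program, and the convergence
and stopping time property of truncated cut-offs.  A fifth applies the
Dvoretzky--Kiefer--Wolfowitz (DKW) inequality.  Optional sampling then
accounts for all the rejections but the last one, which adds a term to
the bound.

The present article takes a different route.  The linear program at a
point $t$ involves the observations at or beyond $t$.  The constraint
contributed by an observation at $t$ itself only caps the objective,
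and the cap lies above the BH critical value.  That constraint can
therefore be deleted without changing any decision.  It follows that a
rejected observation can be moved downward without changing the number
of rejections, and the FDR bound is obtained by integrating over that
one observation.  The last rejection needs no special treatment.

Integrating over one observation is the familiar leave-one-out method;
see Benjamini and Yekutieli \cite{by} and Ferreira and Zwinderman
\cite{fz}.  Our use of it follows the two conditions of Blanchard and
Roquain \cite{br}.  The method has been applied to data-dependent
critical values, for example by Ditzhaus and Janssen \cite{dj}, and it
has replaced a martingale argument in the work of Barber, Cand\`es and
Samworth \cite{bcs} on knockoffs.  What is added here is the deletion
step, which makes the method apply exactly to constrained $p$-values.
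The DKW inequality is the only nonelementary result we quote.  It
serves the same purpose as in \cite{chi08}, namely to show that the
true weights are unlikely to be ruled out.

Section \ref{sec:lp} describes the procedures and states the results.
Section \ref{sec:seq} covers the main theorem.  Section \ref{sec:glb}
covers the companion Theorem 3.2 of \cite{chi08}, in which all the
constraints are imposed at once.  Some remarks are made in Section
\ref{sec:discussion}.  The Appendix has the complete proofs, which use
no result from \cite{chi08}.

\subsection{Assumptions and notation}
The model is that of \cite{chi08}.  Let $F_1,\ldots,F_L$ and $G$ be
distributions on $\Reals^d$, let $a\in(0,1)$, and let
$\vnu=(\nu_1,\ldots,\nu_L)\tp$ be a probability vector.  The pairs
$(\eta_i,X_i)$, $i\ge1$, are iid.  With probability $(1-a)\nu_k$,
$\eta_i=k$ and $X_i\sim F_k$, and the null $H_i$ is true.  With
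probability $a$, $\eta_i=*$ and $X_i\sim G$, and $H_i$ is false.  We
test $H_1,\ldots,H_n$ knowing only $F_1,\ldots,F_L$.  With $R$
rejections, $V$ of them false, $\fdr=E[V/(R\vee1)]$.

The rejection regions are Borel sets $D_t$ indexed by an open interval
$\CI$.  They satisfy $D_t=\bigcap_{u>t}D_u$, their union is
$\Reals^d$, and their intersection has probability $0$ under $G$ and
each $F_k$.  Call $s_i=\inf\{t\in\CI: X_i\in D_t\}$ the \emph{score}
of $X_i$.  Then $s_i\in\CI$ a.s., and $s_i\le t$ if and only if
$X_i\in D_t$.  Write
\[
  \phi_k(t)=F_k(D_t),\quad \vphi=(\phi_1,\ldots,\phi_L)\tp,\quad
  R_n(t)=\sum_{i=1}^n\cf{s_i\le t},\quad \EP_n(t)=R_n(t)/n,
\]
and
\[
  Q_0(t)=P(H_i\text{ true},\ s_i\le t)=(1-a)\vnu\tp\vphi(t),\qquad
  Q(t)=P(s_i\le t)=Q_0(t)+aG(D_t).
\]
As in \cite{chi08}, the $\phi_k$ are assumed continuous.  Given that
$H_i$ is true, $Q_0(s_i)$ is then uniform on $(0,1-a)$, so
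\begin{equation} \label{eq:unif}
  P(H_i\text{ true},\ Q_0(s_i)\le x)\le x,\qquad x\ge0.
\end{equation}

We use the DKW inequality with Massart's constant \cite[Theorem
1]{massart}.  If $Y_1,\ldots,Y_n$ are iid with values in
$(-\infty,\infty]$, $\epsilon>0$ and $\exp(-2n\epsilon^2)\le1/2$, then
\begin{equation} \label{eq:dkw}
  P\Bigl\{\sup_{v\in\Reals}\Bigl[P(Y_1\le v)
  -\frac1n\sum_{j=1}^n\cf{Y_j\le v}\Bigr]>\epsilon\Bigr\}
  \le\exp(-2n\epsilon^2),
\end{equation}
and likewise for the deviation of the opposite sign.  This form
follows from the one for iid uniform variables $U_j$, because the
processes $\cf{Y_j\le v}$ and $\cf{U_j\le P(Y_1\le v)}$ have the same
law.

\section{Testing based on constrained $p$-values} \label{sec:lp}
\subsection{Outline}
Fix a margin $\epsilon_n>0$ and a nonrandom finite set
$\CT_n\subset\CI$.  A candidate for $(1-a)\vnu$ is a vector $\vfc$ in
$\Delta=\{\vfc\in[0,1]^L: c_1+\cdots+c_L\le1\}$.  It is checked
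against the data by the constraints
\begin{align}
  \vfc\tp\vphi(s_j)&\le\EP_n(s_j)+\epsilon_n,
  &&j=1,\ldots,n, \label{eq:c1}\\
  \vfc\tp[\vphi(v)-\vphi(u)]&\le\EP_n(v)-\EP_n(u)+\epsilon_n,
  &&u<v\text{ in }\CT_n. \label{eq:c2}
\end{align}
These are the constraints in the defining displays (3.2) and (3.3) of
\cite{chi08}.  Let $K_n$ be the set of $\vfc\in\Delta$ that satisfy
all of them.  Let $K_{n,t}\supset K_n$ be the set of $\vfc\in\Delta$
that satisfy \eqref{eq:c1} for $s_j\ge t$ and \eqref{eq:c2} for
$u\ge t$.  These sets are compact and contain $\boldsymbol0$.  The
$p$-value of $X_i$ is $M_n(s_i)$, where either
\begin{align}
  M_n(t)&=\max\{\vfc\tp\vphi(t):\vfc\in K_{n,t}\}
  &&\text{(sequential), or} \label{eq:seq}\\
  M_n(t)&=\max\{\vfc\tp\vphi(t):\vfc\in K_n\}
  &&\text{(global).} \label{eq:glb}
\end{align}

\begin{procedure} \label{proc}
  For a level $\alpha\in(0,1)$, put
  \[
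    J=\{t\in\CI: M_n(t)\le\alpha\,[R_n(t)\vee1]/n\},
  \]
  and $\tau=\sup J$, with $\tau=\inf\CI$ if $J$ is empty.  The
  rejected nulls are those with $s_i\le\tau$.
\end{procedure}

With \eqref{eq:seq} and \eqref{eq:glb}, this is respectively Procedure
3.1 and Procedure 3.2 of \cite{chi08}.  In both cases,
\begin{equation} \label{eq:rule}
  H_i\text{ is rejected}\iff J\text{ contains some }t\ge s_i,
  \qquad\text{and then } R=\max_{t\in J,\ t\ge s_i}R_n(t).
\end{equation}
Only the case $s_i=\tau$ needs comment.  For $t$ slightly below $s_i$,
the constraints at $t$ and at $s_i$ coincide.  Hence
$M_n(t)\to M_n(s_i)$ as $t\uparrow s_i$, and if $s_i$ is such a limit
of points of $J$, then $s_i\in J$.

Since $M_n$ is nondecreasing, the point $t$ in \eqref{eq:rule} can be
lowered to the nearest score.  So the procedure is also the BH
procedure applied to $M_n(s_1),\ldots,M_n(s_n)$.  These are random
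variables, since each is a supremum over the feasible $\vfc$ with
rational coordinates.

\subsection{Constraints imposed sequentially} \label{sec:seq}
Moving one score can change the $p$-values of the other observations.
Nevertheless, the following property of the ordinary BH procedure
survives.

\begin{lemma} \label{lemma:R}
  Let $M_n$ be given by \eqref{eq:seq}, and fix the scores $s_j$,
  $j\ne i$.  Then $R$ is the same for all values of $s_i$ at which
  $H_i$ is rejected.
\end{lemma}

The lemma is deterministic.  Together with \eqref{eq:unif} and
\eqref{eq:dkw}, it gives the main result.

\begin{theorem} \label{thm:seq}
  Let $n\ge1$ and $\exp(-2n\epsilon_n^2)\le1/2$.  Then Procedure
  \ref{proc} with the sequential $p$-values has
  \begin{equation} \label{eq:main}
    \fdr\le\alpha+(1+|\CT_n|)\exp(-2n\epsilon_n^2).
  \end{equation}
\end{theorem}

This contains Theorem 3.1 of \cite{chi08}, which assumes in addition
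that $\vnu\tp\vphi>0$ on $\CI$ and that $G(D_t)$ is continuous, and
concludes that
\[
  \fdr\le\alpha+2(1+|\CT_n|)\exp(-2n\epsilon_n^2)
  +E\left[\frac{\cf{R>0}}{R\vee1}\right].
\]
The last term is at least $P(1\le R\le k)/k$ for every $k$, so it
matters when there are few rejections.  By contrast, the right side of
\eqref{eq:main} does not depend on $a$, $\vnu$ or $G$.  For instance,
if $\epsilon_n=\sqrt{\ln n/n}$ and $|\CT_n|\le(\ln n)^2$, then it
exceeds $\alpha$ by less than $3\times10^{-6}$ at $n=5000$.

\subsection{Constraints imposed by all the data} \label{sec:glb}
The population counterparts of $K_n$, $M_n$ and $\tau$ are
\begin{gather*}
  K=\{\vfc\in\Delta: Q-\vfc\tp\vphi\text{ is nondecreasing on }\CI\},
  \qquad m(t)=\max_{\vfc\in K}\vfc\tp\vphi(t),\\
  t_*=\sup\{t\in\CI: m(t)\le\alpha Q(t)\}.
\end{gather*}
For $\vfc\in K$, the function $Q-\vfc\tp\vphi$ tends to $0$ at
$\inf\CI$ and hence is nonnegative.  Thus $m$ is the function so named
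in \cite{chi08}.  It is continuous, because
$|m(t)-m(u)|\le\max_k|\phi_k(t)-\phi_k(u)|$.  Also $m\ge Q_0$, because
$(1-a)\vnu\in K$.

\begin{theorem} \label{thm:glb}
  Assume that
  \begin{itemize}
  \item[1)] $G(D_t)$ is continuous in $t$;
  \item[2)] $\epsilon_n\to0$, $n\epsilon_n^2\to\infty$, and the
    distance from each point of $\CI$ to $\CT_n$ tends to $0$;
  \item[3)] $t_*\in\CI$, and $m<\alpha Q$ on $(t_0,t_*)$ for some
    $t_0<t_*$.
  \end{itemize}
  Then Procedure \ref{proc} with the global $p$-values has
  $\tau\to t_*$ in probability and
  \[
    \lim_{n\to\infty}\fdr=Q_0(t_*)/Q(t_*)\le\alpha.
  \]
  The fraction of nulls on which it disagrees with the rule ``reject
  if $s_i\le t_*$'' tends to $0$ in probability.
\end{theorem}

This is Theorem 3.2 of \cite{chi08}, without the assumption that the
mixtures $\vfc\tp\vphi$ are strictly increasing.  Condition 3) is
Assumption A there.  As in that paper, the idea of locating the
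limiting cut-off comes from Genovese and Wasserman \cite{gw}.  The
proof below does not need uniform convergence of $M_n$ or convergence
of the sets $K_n$.

\section{Discussion} \label{sec:discussion}
The form of the constraints plays a small part in the proof of Theorem
\ref{thm:seq}.  Suppose the right side of \eqref{eq:c1} is replaced by
$b(R_n(s_j))$, where $b$ is any nonrandom function with
$b(k)>\alpha k/n$ for $k=1,\ldots,n$.  The proofs of Lemma
\ref{lemma:R} and of \eqref{eq:good} below are unchanged, and they
give $\fdr\le\alpha+P((1-a)\vnu\notin K_n)$.  So one may use tighter
bounds at the smallest scores, and only this probability has to be
recomputed.  Similarly, the restriction
$\exp(-2n\epsilon_n^2)\le1/2$ enters only through \eqref{eq:dkw}, and
Reeve \cite[Corollary 2]{reeve} has shown that it is unnecessary there.

The global $p$-value at $t$ depends on the positions of the scores
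below $t$, so the proof of Lemma \ref{lemma:R} does not apply to it.
We do not know whether \eqref{eq:main} holds in that case.

\setcounter{section}{0}
\renewcommand{\thesection}{A.\arabic{section}}
\numberwithin{equation}{section}
\section*{Appendix}

\section{Proofs for Section \ref{sec:seq}}
\begin{proof}[Proof of Lemma \ref{lemma:R}]
  Define $M_n^\circ(t)$ as in \eqref{eq:seq}, but impose
  \eqref{eq:c1} only for $s_j>t$.  If $t$ is not a score, then
  $M_n(t)=M_n^\circ(t)$.  Suppose $t$ is a score.  A feasible $\vfc$
  stays feasible when multiplied by a number in $[0,1]$, so without
  the constraint at $t$, the objective $\vfc\tp\vphi(t)$ takes every
  value in $[0,M_n^\circ(t)]$.  The constraint at $t$ is an upper
  bound on this same objective.  Hence
  \[
    M_n(t)=\min\{M_n^\circ(t),\ \EP_n(t)+\epsilon_n\}.
  \]
  The second term exceeds the critical value $\alpha\EP_n(t)$.
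  Therefore $J$ is unchanged if $M_n$ is replaced by $M_n^\circ$.

  For $u\ge t$ we have $R_n(u)=n-\#\{j:s_j>u\}$.  So $R_n(t)$ and
  $M_n^\circ(t)$, and with them whether $t\in J$, are determined by
  the scores strictly greater than $t$.

  Now let $x>y$ be two values of $s_i$ at which $H_i$ is rejected.
  For $t\ge x$, lowering $s_i$ from $x$ to $y$ does not affect the
  scores strictly greater than $t$.  It thus changes neither the
  nonempty set $J\cap[x,\infty)$ nor the values of $R_n$ on it.  By
  \eqref{eq:rule}, $R$ is in both cases the maximum of $R_n$ on this
  set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seq}]
  Let $\Gamma=\{(1-a)\vnu\in K_n\}$.  On $\Gamma$ we have
  $Q_0\le M_n$.  If moreover $H_i$ is rejected, take $t\in J$ with
  $t\ge s_i$.  Then
  \[
    Q_0(s_i)\le Q_0(t)\le M_n(t)\le\alpha R_n(t)/n\le\alpha R/n.
  \]
  Fix the scores $s_j$, $j\ne i$, and let $r\ge1$ be the common value
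  of $R$ in Lemma \ref{lemma:R}, with $r=1$ if $H_i$ is never
  rejected.  Then
  \[
    \mathbf{1}_\Gamma\,
    \frac{\cf{H_i\text{ true and rejected}}}{R\vee1}
    \le\frac{\cf{H_i\text{ true},\ Q_0(s_i)\le\alpha r/n}}{r}.
  \]
  The pair $(\eta_i,s_i)$ is independent of the other scores.  By
  \eqref{eq:unif}, integrating over it gives at most $\alpha/n$.
  Integrate over the other scores and sum over $i$.  Since
  $V/(R\vee1)\le1$ off $\Gamma$,
  \begin{equation} \label{eq:good}
    \fdr\le\alpha+P(\Gamma^c).
  \end{equation}

  To bound $P(\Gamma^c)$, fix $u\in\CT_n\cup\{\inf\CI\}$, and read
  $Q_0$ and $\EP_n$ as $0$ at $\inf\CI$.  Put $Y_j=s_j$ if $H_j$ is
  true and $s_j>u$, and $Y_j=\infty$ otherwise.  For $v\in\CI$ with
  $v>u$, we have $P(Y_j\le v)=Q_0(v)-Q_0(u)$, and the fraction of
  $Y_j\le v$ is at most $\EP_n(v)-\EP_n(u)$.  By \eqref{eq:dkw},
  except with probability at most $\exp(-2n\epsilon_n^2)$,
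  \[
    Q_0(v)-Q_0(u)\le\EP_n(v)-\EP_n(u)+\epsilon_n
    \quad\text{for all }v\in\CI,\ v>u.
  \]
  For $\vfc=(1-a)\vnu$, the case $u=\inf\CI$ gives \eqref{eq:c1} and
  the cases $u\in\CT_n$ give \eqref{eq:c2}.  Hence
  $P(\Gamma^c)\le(1+|\CT_n|)\exp(-2n\epsilon_n^2)$.
\end{proof}

\section{Proofs for Section \ref{sec:glb}}
\begin{proof}[Proof of Theorem \ref{thm:glb}]
  Let $d_n=\sup_t|\EP_n(t)-Q(t)|$.  By the DKW inequality and 2),
  $d_n\to0$ a.s.\ and $(d_n+1/n)/\epsilon_n\to0$ in probability.

  \emph{Lower bound on $\tau$.}  Fix $t\in\CI\cap(t_0,t_*)$ and a
  sample sequence with $d_n\to0$.  Suppose $t\notin J$ for infinitely
  many $n$.  Along a subsequence there are then $\vfc_n\in K_n$ with
  $\vfc_n\tp\vphi(t)>\alpha\EP_n(t)$ and $\vfc_n\to\vfc\in\Delta$.
  Given $u<v$ in $\CI$, apply \eqref{eq:c2} to $\vfc_n$ at points of
  $\CT_n$ that tend to $u$ and $v$.  As $\vphi$ and $Q$ are
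  continuous, the limit is
  $\vfc\tp[\vphi(v)-\vphi(u)]\le Q(v)-Q(u)$.  So $\vfc\in K$ and
  $m(t)\ge\vfc\tp\vphi(t)\ge\alpha Q(t)$, contrary to 3).  Thus,
  almost surely, $\tau\ge t$ for all large $n$.

  \emph{Upper bound on $\tau$.}  Fix $b\in\CI$ with $b>t_*$.  Let $n$
  be large, put $\theta=\epsilon_n/2<1$, and suppose
  $d_n\le\epsilon_n/4$.  For $\vfc\in K$, let
  $\vfc'=(1-\theta)\vfc+\theta\vfe_1\in\Delta$, where
  $\vfe_1=(1,0,\ldots,0)\tp$.  The values and increments of
  $(\vfc')\tp\vphi$ exceed those of $Q$ by at most $\theta$, and hence
  those of $\EP_n$ by at most $\theta+2d_n\le\epsilon_n$.  So
  $\vfc'\in K_n$, which gives
  \[
    M_n-\alpha Q\ge(1-\theta)(m-\alpha Q)+\theta(\phi_1-\alpha Q).
  \]
  By the definition of $t_*$, $m-\alpha Q>0$ on $[b,\sup\CI)$.  Choose
  $b'>b$ in $\CI$ with $\phi_1(b')\ge(1+\alpha)/2$.  On
  $[b',\sup\CI)$, the right side is at least $\theta(1-\alpha)/2$.  On
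  $[b,b']$ the same is true for large $n$, since $m-\alpha Q$ has a
  positive minimum there and $\theta\to0$.  Thus, with probability
  tending to $1$, for all $t\in[b,\sup\CI)$,
  \[
    M_n(t)\ge\alpha Q(t)+(1-\alpha)\epsilon_n/4
    >\alpha Q(t)+d_n+1/n\ge\alpha[R_n(t)\vee1]/n,
  \]
  and so $\tau\le b$.

  \emph{Conclusion.}  The two bounds give $\tau\to t_*$ in
  probability.  By 3) and continuity, $Q(t_*)>0$ and
  $Q_0(t_*)\le m(t_*)\le\alpha Q(t_*)$.  By the DKW inequality, the
  fraction of $i\le n$ with $H_i$ true and $s_i\le t$ tends to
  $Q_0(t)$ uniformly in $t$, just as $\EP_n$ tends to $Q$.  Hence
  $V/n\to Q_0(t_*)$ and $R/n\to Q(t_*)$ in probability, and the limit
  of the FDR follows by bounded convergence.  Finally, the two rules
  disagree on a fraction $|\EP_n(\tau)-\EP_n(t_*)|$ of the nulls,
  which tends to $0$ in probability.
\end{proof}

\end{document}
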